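\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thm*}{Main Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\Om}{\Omega}
\newcommand{\La}{\Lambda}
\newcommand{\w}{\mathfrak{w}}
\newcommand{\Cr}{\mathrm{cr}}
\newcommand{\CAT}{{\rm CAT(0)}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}

\title[Recognising cubical cross ratios]{Cubical cross ratios are recognised by a symmetry at infinity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We characterise the $\Z$--valued cross ratios on the boundary of a one-ended hyperbolic group that arise from cubulations, answering a question of Beyrer and Fioravanti for these groups. The decisive condition is a symmetry between limits taken along pairs of group elements. It also yields a criterion for cubulability in which no codimension-one subgroup has to be exhibited.
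\end{abstract}

\maketitle

\section{Introduction.}

Many geometric structures on a hyperbolic group $G$ are recorded by an invariant \emph{cross ratio} on its Gromov boundary $\partial G$. One example is given by \emph{cubulations}, that is, proper cocompact actions on $\CAT$ cube complexes. In this paper we determine, for one-ended $G$, which cross ratios they produce.

The cross ratio of a $\CAT$ cube complex $X$ was introduced by Beyrer, Fioravanti and Incerti-Medici \cite{BFI}, a special case having appeared in Bourdon's work on Fuchsian buildings \cite{Bou}. It is given by
\begin{equation}\label{cr}
\Cr_X(x,y,z,w)=\#\mathcal W(x,z|y,w)-\#\mathcal W(x,w|y,z),
\end{equation}
where $\mathcal W(x,z|y,w)$ consists of the hyperplanes with $x,z$ on one side and $y,w$ on the other. Beyrer and Fioravanti \cite{BF} transferred it to $\partial G$ and proved that it determines every essential, hyperplane-essential cubulation of $G$. At the end of their introduction, they ask for conditions characterising the invariant $\Z$--valued cross ratios that arise from cubulations, and they point out that an answer might give a new way of cubulating groups.

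Their model is Labourie's description of the cross ratios of Hitchin representations \cite{Lab}. Two other precedents are Parry's axioms for length functions of trees \cite{Par} and the correspondence between positive cross ratios on the circle and geodesic currents (see e.g.\ \cite{MZ}). In the last two settings, one knows in advance that the walls will be points or lines. A general hyperbolic group need not have any walls at all, so they must be built from the cross ratio alone.

Call a point of $\partial G$ \emph{generic} if it lies in the limit set of no infinite-index quasiconvex subgroup. Generic points form a comeagre set, on which \eqref{cr} makes sense for every essential cubulation. Fix a nonempty $G$--invariant set $\Om$ of generic points\footnote{In \cite{BF}, cross ratios are defined on all of $\partial G$ and are compared on comeagre subsets. Every comeagre subset contains an invariant comeagre set $\Om$ of generic points, so that setting is covered by ours.} and an invariant $\Z$--valued cross ratio $\B$ on $\Om$. We write $g^+$ and $g^-$ for the attracting and repelling points of an infinite-order element $g$, and consider three conditions.
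\begin{enumerate}
\item[(F)] \emph{Finiteness.} If $U,V\subseteq\partial G$ are closed and disjoint, then $U\cap\Om$ and $V\cap\Om$ can be partitioned into finitely many relatively open pieces so that, for $x,y\in U\cap\Om$ and $z,w\in V\cap\Om$, the value $\B(x,y,z,w)$ depends only on the pieces containing the four points.
\item[(S)] \emph{Symmetry.} If $g,h\in G$ have infinite order and $g^+\neq h^+$, then for all $x,y,z,w\in\Om$ the limit
\[\lim_{n\to\infty}\B\big(g^{n!}x,\,g^{n!}y,\,h^{n!}z,\,h^{n!}w\big)\]
does not change when $g$ and $h$ are exchanged.
\item[(P)] \emph{Properness.} For each $g\in G$ of infinite order, there are distinct $x,y\in\Om$ such that $\B(g^nx,g^{-n}x,g^ny,g^{-n}y)$ is unbounded as $n\to\infty$.
\end{enumerate}
The limits in (S) exist as soon as (F) holds, and so does
\[d_g(x,y)=\lim_{n\to\infty}\B\big(g^{n!}x,g^{n!}y,x,y\big).\]
Under (F) and (S), we will split each $d_g$ canonically into finitely many summands, the \emph{residues} of $\B$ (Definition~\ref{residue defn}). A residue is a symmetric integer matrix indexed by a finite quotient of $\Om$, and there are only finitely many residues up to the action of $G$. Our last condition concerns this finite amount of data.
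\begin{enumerate}
\item[(H)] \emph{Hypercube condition.} Every residue is a finite sum of cut metrics, where the multiset of cuts can be chosen invariant under the stabiliser of the residue.
\end{enumerate}

\begin{thm*}
Let $G$ be a one-ended hyperbolic group and let $\B$ be an invariant $\Z$--valued cross ratio on $\Om$.
\begin{enumerate}
\item We have $\B=\Cr_X$ for some essential cubulation $X$ if and only if $\B$ satisfies {\rm (F), (S), (P)} and {\rm (H)}.
\item If $\B$ satisfies {\rm (F), (S)} and {\rm (P)}, then $G$ admits a cubulation.
\item Suppose that $G$ admits a cubulation. Then $\B=\Cr_X-\Cr_Y$ for two essential cubulations $X$ and $Y$ if and only if $\B$ satisfies {\rm (F)} and {\rm (S)}.
\end{enumerate}
\end{thm*}

In particular, $G$ can be cubulated exactly when it has a cross ratio satisfying (F), (S) and (P). Unlike the boundary criterion of Bergeron and Wise \cite{BW}, this one does not take any subgroups or separating sets as input. All of its force lies in (S). Indeed, every word metric gives rise to a cross ratio satisfying (F) and (P) (Proposition~\ref{word}), while infinite Kazhdan groups have no cubulations \cite{NR}.

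Condition (H) cannot be made much more explicit. Let $G$ be the fundamental group of $k\geq 3$ one-holed tori glued along their boundary curve $c$. The set $\partial G\setminus\{c^\pm\}$ is a disjoint union of $k$ open $c$--invariant sets. By Lemma~\ref{residues of walls}, every nonzero integer combination of cut metrics on $k$ points then occurs as a residue. So (H) includes the problem of recognising finite subsets of hypercubes, which is NP-hard (see \cite{DL}).

\medskip
Here is an outline of the proof. When two boundary points collide at $g^+$, their cross ratio with two other points converges to a \emph{jump function}. In a cubulation, this only involves the hyperplanes that run parallel to $g$; the idea of detecting hyperplanes through such discontinuities comes from \cite{Bou,BF}. Zooming in on $g^+$ defines a projection on the group spanned by all jump functions, and (S) forces these projections to commute (Proposition~\ref{commute}). This step is analogous to the use of limits of translates in idempotent theorems such as Host's \cite{Host}. The joint eigenspaces give the residues. A pigeonhole argument, in the style of Cannon's cone types \cite{Can}, shows that their stabilisers are quasiconvex (Proposition~\ref{quasiconvex}). We thus obtain walls, and Sageev's construction \cite{Sag95,Sag97} provides the cube complex.

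One-endedness enters only at the very end, to show that nothing is left once the residues have been subtracted. For groups with infinitely many ends, we reduce the question to locally constant cross ratios, but we do not characterise the cubical ones among those; see Remark~\ref{ends}.

\section{Preliminaries.}

Throughout, $G$ is a non-elementary hyperbolic group and $\Om$ is as above. We fix a Cayley graph of $G$ and a visual metric on $\partial G$.

\subsection{Hyperbolic groups.}

The following facts are standard; see \cite{BH,KS}. Every $G$--orbit in $\partial G$ is dense, and every infinite subgroup contains an element of infinite order. If $a_n\to\xi$ and $a_n^{-1}\to\eta$, with $a_n\in G$ and $\xi,\eta\in\partial G$, then the maps $a_n$ converge to $\xi$ uniformly on compact subsets of $\partial G\setminus\{\eta\}$. As a consequence, the limit set $\La H$ of a subgroup $H$ is contained in every closed $H$--invariant subset of $\partial G$ with at least two points.

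Let $H$ be quasiconvex. Attracting points of elements of $H$ are dense in $\La H$, and $g^+\in\La H$ if and only if a positive power of $g$ lies in $H$. If $H$ has infinite index, then $\La H$ is nowhere dense. Since cyclic subgroups are quasiconvex, no point of $\Om$ is fixed by an element of infinite order.

\begin{lem}\label{cosets}
Let $H$ be quasiconvex and let $b_n$ be shortest elements of pairwise distinct cosets $Hb_n$. Then no accumulation point of $(b_n)$ lies in $\La H$.
\end{lem}
\begin{proof}
Given $h\in H$, consider the point of a geodesic $[1,h]$ whose distance from $1$ is the Gromov product $t=(b_n\cdot h)_1$. It is uniformly close to $H$, and its distance from $b_n$ is $|b_n|-t$ up to a uniform error. As $d(b_n,H)=|b_n|$, the number $t$ is bounded independently of $n$ and $h$.
\end{proof}

We will also need a system of shadows with finitely many shapes.

\begin{lem}\label{shadows}
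There are an integer $L$ and disjoint closed sets $U(a,b),V(a,b)\subseteq\partial G$, depending equivariantly on pairs $a,b\in G$ at distance $L$, with the following properties. Let $c$ be a geodesic line from $\xi$ to $\eta$, and put $a_i=c(iL)$, $U_i=U(a_i,a_{i+1})$ and $V_i=V(a_i,a_{i+1})$ for $i\in\Z$.
\begin{enumerate}
\item $U_i$ is a neighbourhood of $\eta$, and $U_{i+1}\subseteq U_i$.
\item $V_i$ is a neighbourhood of $\xi$, and each point other than $\eta$ lies in $V_i$ for all large $i$.
\item If $i<j$ and $k\in G$ takes $(a_i,a_{i+1})$ to $(a_j,a_{j+1})$, then $k$ has infinite order.
\end{enumerate}
\end{lem}
\begin{proof}
Take $L$ much larger than the hyperbolicity constant $\delta$. Let $U(a,b)$ and $V(a,b)$ be the closures of $\{x\mid (x\cdot b)_a\geq L/2\}$ and $\{x\mid (x\cdot b)_a\leq L/4\}$. The product $(x\cdot a_{i+1})_{a_i}$ equals $L-O(\delta)$ if $x$ is near $\eta$ or lies in $U_{i+1}$. It is $O(\delta)$ if $x$ is near $\xi$, or if $x\neq\eta$ and $i$ is large. This gives (1) and (2).

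For (3), concatenate the $\langle k\rangle$--translates of $a_i,\dots,a_{j-1}$. Consecutive points are at distance $L$ and any three consecutive points lie, in order, on a geodesic. Such a sequence is a quasigeodesic, so it is unbounded.
\end{proof}

\subsection{Cross ratios.}

Following \cite{BFI,BF}, a \emph{cross ratio} on $\Om$ is a function $\B$ on $4$--tuples of distinct points such that:
\begin{enumerate}
\item[(i)] $\B(x,y,z,w)=-\B(y,x,z,w)$;
\item[(ii)] $\B(x,y,z,w)=\B(z,w,x,y)$;
\item[(iii)] $\B(x,y,z,w)=\B(x,y,z,t)+\B(x,y,t,w)$;
\item[(iv)] $\B(x,y,z,w)+\B(y,z,x,w)+\B(z,x,y,w)=0$.
\end{enumerate}
All our cross ratios are $G$--invariant and $\Z$--valued. We set $\B(x,y,z,w)=0$ when $x=y$ or $z=w$.

Let $D$ be the group of finite formal sums of points of $\Om$ with integer coefficients adding up to $0$. Let $D(U)$ be the subgroup of those supported in $U$. Elements of the form $x-y$ are called \emph{elementary}. By (i)--(iii), the formula
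\[\pair{x-y}{z-w}=\B(x,y,z,w)\]
extends to an invariant, symmetric, bilinear pairing between elements of $D$ with disjoint supports. We identify $\mathrm{Hom}(D,\Z)$ with the group of functions $\Om\to\Z$ modulo constants.

A \emph{cut} is a partition $\w=\{A,A^*\}$ of $\Om$ into two nonempty \emph{sides}. The indicator of a side defines $\chi_\w\in\mathrm{Hom}(D,\Z)$, up to a sign that will never matter. The corresponding \emph{cut metric} is $d_\w(x,y)=\chi_\w(x-y)^2$.

\section{Cross ratios of wall systems.}

In this section we describe cubulations in terms of cuts of $\Om$, and we check that their cross ratios satisfy (F), (S) and (P).

\begin{defn}
For a cut $\w=\{A,A^*\}$, set $\La\w=\overline A\cap\overline{A^*}\subseteq\partial G$. We call $\w$ a \emph{wall} if there is an infinite-index quasiconvex subgroup $H$ that preserves both sides and satisfies $\La\w\subseteq\La H$.
\end{defn}

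The sides of a wall are open in $\Om$, since $\La H\cap\Om=\emptyset$. Let $g$ have infinite order. We say that $\w$ is \emph{parallel} to $g$ if $g^+\in\La\w$. We say that $g$ \emph{crosses} $\w$ if the sides can be named so that $g^+\notin\overline{A^*}$ and $g^-\notin\overline A$.

\begin{lem}\label{walls}
Let $\w$ be a wall and let $H$ be as in the definition.
\begin{enumerate}
\item We have $\La\w=\La H$, and $H$ has finite index in the stabiliser of $\w$.
\item The wall $\w$ is parallel to $g$ if and only if a positive power of $g$ preserves both its sides.
\item For every $\epsilon>0$, only finitely many $G$--translates of $\w$ have both sides of diameter at least $\epsilon$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $K\geq H$ be the stabiliser of $\w$. A subgroup of index at most $2$ preserves $\overline A$ and $\overline{A^*}$, so $\La K\subseteq\La\w\subseteq\La H\subseteq\La K$. Lemma~\ref{cosets} now shows that $K$ contains only finitely many cosets of $H$. This proves (1), and (2) follows.

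For (3), let $a_n\w$ be pairwise distinct, with $a_n^{-1}$ shortest in $Ha_n^{-1}$. Along a subsequence, $a_n\to\xi$ and $a_n^{-1}\to\eta$. By Lemma~\ref{cosets}, the point $\eta$ misses the closure of some side $A$ of $\w$. The sets $a_nA$ then shrink to $\xi$.
\end{proof}

A \emph{wall system} is a $G$--invariant function $\nu$ from the set of walls to $\Z$ that is supported on finitely many orbits. Negative values are allowed. We define a cross ratio $\B_\nu$ by
\[\pair uv_\nu=\sum_\w\nu(\w)\,\chi_\w(u)\,\chi_\w(v).\]
Each summand satisfies (i)--(iv). If $U$ and $V$ are closed and disjoint, Lemma~\ref{walls}(3) shows that only finitely many walls in the support of $\nu$ split both $U\cap\Om$ and $V\cap\Om$. In particular, the sum is finite. We say that $\nu$ \emph{fills} if every element of infinite order crosses a wall in its support.

\begin{prop}\label{necessity}
For every wall system $\nu$, the cross ratio $\B_\nu$ satisfies {\rm (F)} and {\rm (S)}. Moreover, for $g$ of infinite order and $u,v\in D$,
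\begin{equation}\label{parallel sum}
\lim_{n\to\infty}\pair{g^{n!}u}{v}_\nu=\sum_{\w\text{ parallel to }g}\nu(\w)\,\chi_\w(u)\,\chi_\w(v).
\end{equation}
If $\B_\nu$ satisfies {\rm (P)}, then $\nu$ fills. The converse holds when $\nu\geq 0$.
\end{prop}
\begin{proof}
We only consider walls in the support of $\nu$. To obtain (F), partition $U\cap\Om$ and $V\cap\Om$ using the finitely many walls that split both.

For fixed $\w$ and large $n$, the number $\chi_\w(g^{n!}u)$ equals $\chi_\w(u)$ if $\w$ is parallel to $g$, and vanishes otherwise. Only a fixed finite set of walls contributes to the sequences in \eqref{parallel sum} and (S), so we can take limits term by term. This gives \eqref{parallel sum}. It also shows that the limit in (S) is the same sum, taken over the walls parallel to both $g$ and $h$. Hence (S) holds.

Now fix $g$ and $x\neq y$. The walls contributing to $\B_\nu(g^nx,g^{-n}x,g^ny,g^{-n}y)$ are of two kinds. Those that separate $\{g^nx,g^{-n}y\}$ from $\{g^{-n}x,g^ny\}$ have points near $g^+$ and points near $g^-$ on each side, so their number is bounded. The others have $g^nx,g^ny\in A$ and $g^{-n}x,g^{-n}y\in A^*$, and each of them contributes $\nu(\w)$.

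Suppose that $g$ crosses no wall, and let $\w$ be of the second kind. If $g^+\in\overline{A^*}$, then one side of $g^{-n}\w$ contains $x$ and $y$, while the closure of the other contains $g^+$ and $g^{-2n}x$. So $g^{-n}\w$ lies in a finite set independent of $n$. Otherwise $g^-\in\overline A$, and the same applies to $g^n\w$. The sequence is thus bounded and (P) fails.

If $g$ crosses $\w$, the walls $g^j\w$ are pairwise distinct by Lemma~\ref{walls}(2), and each is of the second kind for all large $n$. When $\nu\geq0$, the sequence therefore tends to $+\infty$.
\end{proof}

We will use Sageev's theorem in the following form \cite{Sag95,Sag97}; see also \cite[Section~7]{HW}. Consider finitely many $G$--orbits of partitions of $G$ into two sets. Suppose that each partition has a quasiconvex stabiliser, which acts with finitely many orbits on the edges of the Cayley graph joining its two sides. Then $G$ acts cocompactly on a $\CAT$ cube complex whose hyperplanes correspond to the partitions, and there is an equivariant map $\iota$ from $G$ to its vertices under which each hyperplane pulls back to the corresponding partition.

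A cubulation is \emph{essential} if no halfspace lies in a bounded neighbourhood of its hyperplane.

\begin{prop}\label{dictionary}
The cross ratios of essential cubulations of $G$ are precisely the $\B_\nu$, where $\nu\geq0$ is a filling wall system.
\end{prop}
\begin{proof}
Let $X$ be an essential cubulation. The stabiliser of a hyperplane acts cocompactly on it, so it is quasiconvex, and it has infinite index by essentiality. The limit sets of the two halfspaces cover $\partial G$ and intersect in the limit set of the stabiliser. Each is strictly larger than this intersection, again by essentiality. So every hyperplane induces a wall. Let $\nu(\w)$ be the number of hyperplanes inducing $\w$, which is finite by Lemma~\ref{walls}(1). Then \eqref{cr} says that $\Cr_X=\B_\nu$. A $\CAT$ axis of an infinite-order element meets some hyperplane transversely, and diverges from it in both directions by convexity. Thus $\nu$ fills.

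Conversely, let $\nu\geq 0$ fill. Fix distinct $p_1,p_2,p_3\in\Om$. For a side $A$ of a wall $\w$, let $\widehat A$ be the set of $a\in G$ such that at least two of the points $ap_i$ lie in $A$. This associates, equivariantly, a partition of $G$ to $\w$. If $\xi\notin\overline{A^*}$, the convergence property shows that $\widehat A$ contains all elements of $G$ sufficiently close to $\xi$. In particular, the partition determines $\w$, and the edges leaving $\widehat A$ accumulate only on $\La\w$. By Lemma~\ref{cosets}, these edges fall into finitely many orbits under the stabiliser of $\w$.

Apply Sageev's theorem to the walls in the support of $\nu$. Then subdivide the resulting complex, replacing the hyperplane of $\w$ by $\nu(\w)$ parallel copies. We obtain a cocompact action on a $\CAT$ cube complex $X$. If $g$ crosses $\w$, each of the walls $g^j\w$ separates $\iota(g^n)$ from $\iota(g^{-n})$ for large $n$, so $g$ fixes no vertex. Since $\nu$ fills, vertex stabilisers are finite and $X$ is a cubulation. Each halfspace contains a neighbourhood of a generic point, so $X$ is essential. Finally, $\Cr_X=\B_\nu$ by construction.
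\end{proof}

\section{From cross ratios to walls.}

We now prove the Main Theorem. In the whole section, $\B$ is a cross ratio satisfying (F), and the letters $g,h,k$ denote elements of infinite order. Condition (F) will mostly be used in the following form: if $U,V$ are closed and disjoint and $u$ ranges over sums of at most $m$ elementary members of $D(U)$, then the maps $\pair u\cdot$ have finitely many restrictions to $D(V)$.

\subsection{Jump functions.}

\begin{lem}\label{jumps}
For every $g$ there is $N\geq1$ such that, for all $u,v\in D$, the sequence $\pair{g^{jN}u}{v}$ is eventually constant as $j\to+\infty$. Its limit $(J_gu)(v)$ defines a homomorphism $J_g\colon D\to\mathrm{Hom}(D,\Z)$ with the following properties.
\begin{enumerate}
\item The number $(J_gu)(v)$ is unchanged if either $u$ or $v$ is translated by $g^N$.
\item The set $S_g=\{J_g(x-y)\mid x,y\in\Om\}$ is finite.
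\item If $u\in D$ and $V$ is a closed set missing $g^+$, then $J_gu=\pair{g^{n!}u}{\cdot}$ on $D(V)$ for all large $n$.
\end{enumerate}
\end{lem}
\begin{proof}
Choose disjoint closed neighbourhoods $U^\pm$ of $g^\pm$, and $p\geq 1$ with $g^{\pm p}U^\pm\subseteq U^\pm$. Call $x,y\in U^+\cap\Om$ equivalent if $\pair{x-y}{\cdot}$ vanishes on $D(U^-)$. There are finitely many classes by (F), and $g^p$ induces a self-map on the set of classes, because $\pair{g^px-g^py}{v}=\pair{x-y}{g^{-p}v}$. Some power $g^N$ of $g^p$ induces an idempotent map. Hence
\[\pair{g^{jN}u}{v}=\pair{g^Nu}{v}\qquad\text{for }j\geq1,\ u\in D(U^+),\ v\in D(U^-).\]
Arbitrary $u,v\in D$ satisfy $g^{iN}u\in D(U^+)$ and $g^{-iN}v\in D(U^-)$ for some $i$. By invariance of the pairing, the limit exists and satisfies (1).

By (1), every element of $S_g$ equals $J_gu$ for an elementary $u\in D(U^+)$, and it is determined by its restriction to $D(U^-)$. This restriction is $\pair{g^Nu}\cdot$, so (2) follows from (F). In (3), the restrictions of $\pair{g^{n!}u}\cdot$ to $D(V)$ converge pointwise and, by (F), eventually range over a finite set. So they stabilise.
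\end{proof}

Suppose that $g^+\neq h^+$, and apply part (3) to disjoint closed neighbourhoods of these two points. We obtain
\begin{equation}\label{double limit}
(J_hv)(g^{n!}u)=\pair{g^{n!}u}{h^{m!}v}=(J_gu)(h^{m!}v)
\end{equation}
whenever $n\geq n_0$ and $m\geq m_0$, where $n_0$ does not depend on $v$ and $m_0$ does not depend on $u$. The left-hand side does not involve $m$ and the right-hand side does not involve $n$. So this quantity is constant, and the limit in (S) exists.

Set $L_g=J_g(D)$, a free abelian group of finite rank, and let $M\leq\mathrm{Hom}(D,\Z)$ be the sum of all the $L_g$.

\begin{prop}\label{commute}
Assume {\rm (S)}.
\begin{enumerate}
\item We have $(J_gu)(v)=(J_gv)(u)$ and $J_{g^{-1}}=J_g$.
\item The formula $(P_g\phi)(u)=\lim_n\phi(g^{n!}u)$ defines a projection $P_g$ of $M$ onto $L_g$. For each $v\in D$ and all large $m$,
\begin{equation}\label{key}
P_gJ_hv=P_hJ_gv=J_g(h^{m!}v).
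\end{equation}
\item The projections $P_g$ commute with each other.
\item Each $P_h$ maps $S_g$ into itself. On $L_g$, it is self-adjoint for the symmetric form $(J_gu,J_gv):=(J_gu)(v)$.
\end{enumerate}
\end{prop}
\begin{proof}
Condition (S) with $h=g^{-1}$ says that $\pair{g^{2\cdot n!}u}{v}$ and $\pair{g^{-2\cdot n!}u}{v}$ have the same limit, that is, $J_g=J_{g^{-1}}$. Since $\pair{g^{-n!}u}{v}=\pair{g^{n!}v}{u}$, part (1) follows.

Next we prove \eqref{key}. If $g^+=h^+$, then $g$ and $h$ have a common positive power and all three terms equal $J_gv$. Otherwise, \eqref{double limit} and part (1) give, for $m\geq m_0$ and all $u$,
\[(P_gJ_hv)(u)=\lim_n\pair{g^{n!}u}{h^{n!}v}=\big(J_g(h^{m!}v)\big)(u).\]
The middle term is symmetric in $g$ and $h$ by (S), which proves \eqref{key}. In particular, $P_g$ is defined on $M$, takes values in $L_g$ and is the identity there.

Applying \eqref{key} three times, with $m$ large, we get
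\[P_gP_hJ_kv=P_gJ_k(h^{m!}v)=P_kJ_g(h^{m!}v)=P_kP_hJ_gv.\]
The last expression is symmetric in $g$ and $h$, again by \eqref{key}. This proves (3).

Finally, \eqref{key} shows that $P_hS_g\subseteq S_g$. The form in (4) is well-defined and symmetric by (1). For large $m$, we have
\[(P_hJ_gu,J_gv)=(J_gu)(h^{m!}v)=(J_gu,P_hJ_gv).\qedhere\]
\end{proof}

\subsection{Residues.}

Assume (S) in this subsection. A \emph{block} is a nonzero joint eigenspace $E\leq M$ of the projections $P_g$. Thus, for each $g$, either $E\subseteq L_g$ or $P_gE=0$, and distinct blocks are told apart by some $g$.

Every block lies in some $L_g$, since $\prod_i(1-P_{g_i})$ annihilates $\sum_iL_{g_i}$. Each $L_g$ has finite rank and is preserved by all the commuting projections $P_h$, so it is the direct sum of the finitely many blocks that it contains. The projection $\pi_E\colon L_g\to E$ is a product of operators of the form $P_h$ or $1-P_h$, with one factor for each of the other blocks in $L_g$.

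For $E\subseteq L_g$, put $J_E=\pi_EJ_g$. This does not depend on $g$, because the $E$--components of $J_gv$ and $J_hv$ both equal that of $P_hJ_gv=P_gJ_hv$ when $E\subseteq L_g\cap L_h$. We have
\begin{equation}\label{splitting}
J_E(D)=E,\qquad J_g=\sum_{E\subseteq L_g}J_E.
\end{equation}
By Proposition~\ref{commute}, the operator $\pi_E$ is self-adjoint, so $(J_Eu)(v)$ is symmetric in $u$ and $v$.

\begin{defn}\label{residue defn}
The \emph{residue} of $\B$ at a block $E$ is the function
\[d_E(x,y)=\big(J_E(x-y)\big)(x-y).\]
\end{defn}

By \eqref{splitting}, the function $d_g$ of the introduction is the sum of the $d_E$ with $E\subseteq L_g$. The residue determines $J_E$, since
\begin{equation}\label{polarisation}
2\big(J_E(x-y)\big)(z-w)=d_E(x,w)+d_E(y,z)-d_E(x,z)-d_E(y,w).
\end{equation}
All these constructions are $G$--equivariant. Hence $E$ and $d_E$ have the same stabiliser, which we denote by $H_E$.

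Call $x,y\in\Om$ equivalent if all elements of $E$ vanish on $x-y$. By symmetry, this means that $J_E(x-y)=0$. We refer to the classes as the \emph{atoms} of $E$. There are at least two atoms, and there are finitely many because $S_g$ is finite. They are permuted by $H_E$, and $d_E(x,y)$ depends only on the atoms of $x$ and $y$.

\begin{lem}\label{residues of walls}
The residues of $\B_\nu$ are the nonzero functions of the form $\sum_{\La\w=\La}\nu(\w)d_\w$, where $\La\neq\emptyset$. If $\nu\geq0$, then $\B_\nu$ satisfies {\rm (H)}.
\end{lem}
\begin{proof}
Put $J_\La u=\sum_{\La\w=\La}\nu(\w)\chi_\w(u)\chi_\w$. By Lemma~\ref{walls}(3), only finitely many walls in the support of $\nu$ are parallel to $g$, and \eqref{parallel sum} gives $J_g=\sum_{\La\ni g^+}J_\La$.

The limit defining $P_h$ also makes sense for $\chi_\w$. It equals $\chi_\w$ if $h^+\in\La\w$, and $0$ otherwise. Each $\La\w$ is the closure of the points $h^+$ that it contains, so distinct sets $\La$ give distinct systems of eigenvalues. It follows that $J_gu=\sum J_\La u$ is the decomposition of $J_gu$ into joint eigenvectors. The nonzero maps $J_\La$ are therefore exactly the maps $J_E$.

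If $J_E=J_\La$, then $\La$ is the closure of $\{h^+\mid E\subseteq L_h\}$. So $H_E$ preserves $\La$, and with it the weighted family of walls with $\La\w=\La$. This gives (H) when $\nu\geq 0$.
\end{proof}

If negative coefficients are allowed, an equivariant decomposition into cuts always exists. The following is the usual description of the cut lattice (see \cite{DL}), with a formula that involves no choices.

\begin{lem}\label{signed cuts}
There are integers $\nu_E(\w)$, depending equivariantly on $(E,\w)$, such that $d_E=\sum_\w\nu_E(\w)d_\w$, where the sum is over the cuts whose sides are unions of atoms of $E$.
\end{lem}
\begin{proof}
By \eqref{polarisation} with $w=y$, the sum $d_E(x,y)+d_E(y,z)+d_E(x,z)$ is always even. So there is a unique function $d_0$, either zero or a cut metric, with $d_0\equiv d_E$ modulo $2$. For a union of atoms $A$, let $d_A$ be the cut metric of $\{A,\Om\setminus A\}$, with $d_\Om=0$. If $A\neq A'$ are atoms, then $d_A+d_{A'}-d_{A\cup A'}$ takes the value $2$ on the pair $\{A,A'\}$ and vanishes on all other pairs of atoms. Hence
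\[d_E=d_0+\sum_{\{A,A'\}}\tfrac12(d_E-d_0)(A,A')\cdot\big(d_A+d_{A'}-d_{A\cup A'}\big).\qedhere\]
\end{proof}

\subsection{Quasiconvexity.}

Our next task is to show that the cuts in Lemma~\ref{signed cuts} are walls. The tool is the following lemma, which does not require (S). We use the notation of Lemma~\ref{shadows}.

\begin{lem}\label{pumping}
For every $m$ there is $R$ such that the following holds for all geodesic lines and all $t\in\Z$. Let $\phi\colon D(U_t)\to\Z$ be a homomorphism. Suppose that, for each $t\leq i\leq t+R$, the restriction of $\phi$ to $D(U_i)$ is nonzero and equals $\pair{v_i}\cdot$, where $v_i$ is a sum of at most $m$ elementary members of $D(V_i)$. Then there are $t\leq i<j\leq t+R$ and $u\in D(U_i)$ such that $k=a_ja_i^{-1}$ has infinite order and
\[\phi(k^nu)=\phi(u)\neq0\qquad\text{for all }n\geq0.\]
\end{lem}
\begin{proof}
Label the index $i$ by the element $b=a_i^{-1}a_{i+1}$, together with the map $u\mapsto\phi(a_iu)=\pair{a_i^{-1}v_i}{u}$ on $D(U(1,b))$. By (F), the number of possible labels is at most some $R$ depending only on $m$. Choose $i<j$ with the same label. Then $k$ takes $(a_i,a_{i+1})$ to $(a_j,a_{j+1})$, so it has infinite order and $kU_i=U_j\subseteq U_i$. Moreover, $\phi(ku)=\phi(u)$ for all $u\in D(U_i)$. It remains to iterate this, starting from any $u$ with $\phi(u)\neq0$.
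\end{proof}

Assume (S) again. For a block $E$, let $Z_E$ be the set of points of $\partial G$ all of whose neighbourhoods meet at least two atoms. It is closed and $H_E$--invariant.

\begin{prop}\label{quasiconvex}
There are finitely many $G$--orbits of blocks. Each $H_E$ is quasiconvex of infinite index, with $\La H_E=Z_E$. We have $E\subseteq L_g$ if and only if $g^+\in Z_E$.
\end{prop}
\begin{proof}
We first bound $\#S_g$ independently of $g$. Consider a geodesic line from $g^-$ to $g^+$. By Lemma~\ref{jumps}(1), an element of $S_g$ is determined by its restriction to $D(U_0)$. As $S_g=S_{g^{-1}}$, Lemma~\ref{jumps}(3) shows that this restriction is $\pair v\cdot$ for an elementary $v\in D(V_0)$. The pairs $(U_0,V_0)$ fall into finitely many $G$--orbits, so (F) gives a uniform bound $\#S_g\leq s$.

Now let $E\subseteq L_g$. Since $L_g$ has rank at most $s$, the projection $\pi_E$ is a product of at most $s$ factors $P_h$ or $1-P_h$. Expanding the product and using $P_hS_g\subseteq S_g=-S_g$, we see that each of the finitely many functions $J_E(x-y)$ equals $J_gv$, where $v$ is a sum of at most $m=2^s$ elementary terms. Let $R$ be given by Lemma~\ref{pumping} for this $m$. Let $\mathcal E$ be the finite set of blocks of the form $bE'$, where $|b|\leq RL+L$ and $E'\subseteq L_h$ for some $h$ with $|h|\leq RL$. Note that $\mathcal E$ does not depend on $E$ or $g$.

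\smallskip
{\bf Claim.} \emph{If $a$ is a vertex of a geodesic line from $g^+$ to a point $\eta\in Z_E$, then $a^{-1}E\in\mathcal E$.}

\smallskip
As $\eta\in Z_E$, one of the functions $\phi=J_E(x-y)=J_gv$ is non-constant on every neighbourhood of $\eta$. In particular, it is nonzero on every $D(U_i)$. By Lemma~\ref{jumps}(3), it agrees there with $\pair{g^{n!}v}\cdot$ for large $n$, and the elementary terms of $g^{n!}v$ eventually lie in $D(V_i)$. So Lemma~\ref{pumping} applies, with $t$ chosen so that $d(a,a_t)\leq L$. It provides $k=a_ja_i^{-1}$ with $P_k\phi\neq0$. Since $E$ is a block, this forces $E\subseteq L_k$. Thus $a_i^{-1}E\subseteq L_h$ for $h=a_i^{-1}a_j$, and the claim follows.

\smallskip
If $x$ and $y$ lie in different atoms, so do $g^{jN}x$ and $g^{jN}y$ for all $j\in\Z$, by Lemma~\ref{jumps}(1). Hence $g^+,g^-\in Z_E$. The claim with $\eta=g^-$ shows that the orbit of $E$ meets $\mathcal E$, so there are finitely many orbits.

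The set $\{a\in G\mid a^{-1}E\in\mathcal E\}$ is a finite union of cosets $H_Ea$. By the claim, all lines from $g^+$ to other points of $Z_E$ lie in a fixed neighbourhood of $H_E$. This gives $Z_E\subseteq\La H_E$, and the opposite inclusion holds because $Z_E$ is closed and invariant. Since ideal triangles are slim, the union of all lines with both endpoints in $Z_E$ also lies in a bounded neighbourhood of $H_E$. This union is nonempty, quasiconvex and $H_E$--invariant, so $H_E$ is quasiconvex.

By Lemma~\ref{jumps}(3) and the openness of the pieces in (F), all elements of $L_g$ are locally constant on $\Om$. Hence $Z_E\cap\Om=\emptyset$, and $H_E$ has infinite index.

We have already seen that $E\subseteq L_g$ implies $g^+\in Z_E$. Conversely, if $h^+\in Z_E=\La H_E$, then a power of $h$ lies in $H_E$ and a further power preserves every atom. So $P_h$ is the identity on $E$, and $E\subseteq L_h$.
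\end{proof}

\subsection{Reconstructing the cross ratio.}

It remains to see that the residues account for all of $\B$. The next lemma only assumes (F).

\begin{lem}\label{remainder}
Suppose that $J_g=0$ for every $g$. Then each function $\B(x,y,\cdot,w)$ extends to a locally constant function on $\partial G\setminus\{x,y\}$. If $G$ is one-ended, then $\B=0$.
\end{lem}
\begin{proof}
Suppose that $\phi=\pair{x-y}\cdot$ is non-constant on every neighbourhood of some $\eta\notin\{x,y\}$. Take a geodesic line ending at $\eta$. For large $i$ we have $x,y\in V_i$, so Lemma~\ref{pumping} yields $k$ and $u$ with $\phi(k^nu)=\phi(u)\neq0$ for all $n\geq0$. This says that $(J_ku)(x-y)\neq0$, a contradiction. The first assertion follows, as $\Om$ is dense.

Let $G$ be one-ended. Then $\partial G$ is connected and has no cut point \cite{Swa,Bow}. Suppose that $\B(x,y,z,w)\neq0$. Let $W\subseteq\partial G\setminus\{x,y\}$ be the zero set of the extension of $\B(x,y,\cdot,w)$. It is open and closed in $\partial G\setminus\{x,y\}$, and it contains $w$ but not $z$. Since $\partial G\setminus\{y\}$ is connected, so is $W\cup\{x\}$. The function $\B(y,z,\cdot,w)$ is locally constant on this set, whence $\B(y,z,x,w)=0$. In the same way, $W\cup\{y\}$ is connected and $\B(z,x,y,w)=0$. This contradicts (iv).
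\end{proof}

\begin{thm}\label{structure}
Let $G$ be one-ended and let $\B$ satisfy {\rm (F)} and {\rm (S)}. Then $\B=\B_\nu$ for a wall system $\nu$. If $\B$ also satisfies {\rm (H)}, we can take $\nu\geq0$.
\end{thm}
\begin{proof}
Write $d_E=\sum\nu_E(\w)d_\w$ as in Lemma~\ref{signed cuts}. Under (H), use instead the given decompositions for one block in each orbit, and their translates for the other blocks. These are well-defined by $H_E$--invariance. Their cuts split no atom, since $d_E$ vanishes on pairs of points in the same atom.

Let $\w$ be a cut whose sides are unions of atoms of $E$. A finite-index subgroup of $H_E$ preserves both sides, and $\La\w\subseteq Z_E$. By Proposition~\ref{quasiconvex} and Lemma~\ref{walls}(1), the cut $\w$ is a wall with $\La\w=Z_E$, and it is parallel to $g$ exactly when $E\subseteq L_g$. In particular, $\w$ determines $E$. As there are finitely many orbits of blocks, the weights $\nu_E$ together form a wall system $\nu$.

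Combining \eqref{parallel sum}, \eqref{polarisation} and \eqref{splitting}, we obtain
\[\lim_n\pair{g^{n!}u}{v}_\nu=\sum_{E\subseteq L_g}\sum_\w\nu_E(\w)\chi_\w(u)\chi_\w(v)=\sum_{E\subseteq L_g}(J_Eu)(v)=(J_gu)(v).\]
So the cross ratio $\B-\B_\nu$ satisfies (F) and all its jump functions vanish. It is zero by Lemma~\ref{remainder}.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
By Proposition~\ref{dictionary}, the cross ratio of an essential cubulation is $\B_\nu$ for a filling system $\nu\geq0$. It satisfies (F), (S) and (P) by Proposition~\ref{necessity}, and (H) by Lemma~\ref{residues of walls}. Conditions (F) and (S) pass to differences. This proves necessity in (1) and (3).

Now let $\B$ satisfy (F) and (S), and write $\B=\B_\nu$ using Theorem~\ref{structure}. If (P) holds, then $\nu$ fills by Proposition~\ref{necessity}. Proposition~\ref{dictionary} then turns $|\nu|$ into a cubulation, which proves (2). If (H) holds as well, we can take $\nu=|\nu|$, which proves (1).

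Finally, suppose that $G$ has a cubulation. Passing to the essential core \cite[Proposition~3.5]{CS}, we obtain a filling system $\mu\geq0$. Both $\mu+|\nu|+\nu$ and $\mu+|\nu|$ are nonnegative and fill. The corresponding cubulations $X$ and $Y$ satisfy $\B=\Cr_X-\Cr_Y$.
\end{proof}

\begin{rmk}\label{ends}
Let $G$ have infinitely many ends and let $\B$ satisfy (F) and (S). The proof of Theorem~\ref{structure} still gives $\B=\B_\nu+\B_0$, where $\B_\nu$ is determined by the residues and $\B_0$ is locally constant in the sense of Lemma~\ref{remainder}. By the same arguments, $\B$ comes from an essential cubulation if and only if (P) and (H) hold and $\B_0=\B_{\nu_0}$ for a system $\nu_0\geq0$ of walls with finite stabilisers.
\end{rmk}

\section{Cross ratios of word metrics.}

We finish by showing that (F) and (P) put no restriction on the group. Thus every generating set supplies a cross ratio on which (S) can be tested.

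\begin{prop}\label{word}
Every Cayley graph of a non-elementary hyperbolic group determines a cross ratio satisfying {\rm (F)} and {\rm (P)} on an invariant comeagre set $\Om$ of generic points.
\end{prop}
\begin{proof}
For $p\in G$, put $f_p=d(p,\cdot)-|p|$. The horofunction boundary $\partial_hG$ consists of the pointwise limits of these functions as $|p|\to\infty$. There is a continuous equivariant surjection $\rho\colon\partial_hG\to\partial G$ whose fibres have uniformly bounded cardinality \cite{CP}.

For $p,q\in G$, we have $2(p\cdot q)_1=-\min(f_p+f_q)$. The minimum is attained at every vertex of a geodesic $[p,q]$, hence within distance $(p\cdot q)_1+O(\delta)$ of $1$. So $2(p\cdot q)_1$ extends continuously to an integer-valued function $\gamma$ on pairs of horofunctions lying over distinct points. Over a pair of disjoint closed sets, $\gamma$ depends only on the restrictions of the two horofunctions to a fixed ball.

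The map $x\mapsto\rho^{-1}(x)$ is upper semicontinuous, so it is continuous for the Hausdorff topology at all points of an invariant comeagre set. Let $\Om$ consist of the generic points in this set. The points of $\Om$ whose fibre has maximal cardinality $r$ form a nonempty, relatively open, invariant subset. This is all of $\Om$, since orbits are dense.

Let $\Gamma(x,z)$ be the sum of $\gamma$ over $\rho^{-1}(x)\times\rho^{-1}(z)$, and set
\[\B(x,y,z,w)=\Gamma(x,z)+\Gamma(y,w)-\Gamma(x,w)-\Gamma(y,z).\]
This satisfies (i)--(iv). As all fibres have $r$ points, a change of basepoint adds to $\Gamma(x,z)$ a term of the form $c(x)+c(z)$. Hence $\B$ is invariant. The multiset of restrictions of the elements of $\rho^{-1}(x)$ to a fixed ball takes finitely many values and is locally constant on $\Om$, which gives (F). Finally, $\Gamma(x,z)$ differs from $2r^2(x\cdot z)_1$ by a bounded amount, which gives (P).
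\end{proof}

\end{document}
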